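\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{The reachable space of the linear Zakharov--Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the states that the linear Zakharov--Kuznetsov equation on a rectangle can reach with a square integrable Dirichlet control on the left side. They are the functions in a weighted Bergman space on an explicit convex domain of $\C^2$ that are compatible with the conditions on the uncontrolled sides. We also solve the same problem for the linear Korteweg--de Vries equation, where the domain is a regular hexagon, and we compute the large-time cost of every reachable state.
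\end{abstract}

\section{Introduction}

Ion-acoustic waves in a magnetized plasma are described by the Zakharov--Kuznetsov (ZK) equation
\[
u_t+au_x+\Delta u_x+uu_x=0,
\]
which reduces to the Korteweg--de Vries (KdV) equation when $u$ depends only on $x$ and $t$. On a bounded interval, the control properties of the linear KdV equation depend on where the control acts. With a Neumann control at the right endpoint, it is exactly controllable in $L^2$ unless the length is critical \cite{R1997}. With a Dirichlet control at the left endpoint, it is null controllable \cite{R2004,GG}, but only very smooth states can be reached. On $(-1,0)$, Martin, Rivas, Rosier and Rouchon \cite{MRRR} reached the states that satisfy the natural compatibility conditions and are holomorphic in a disc centered at $0$ of radius larger than $e^{(3e)^{-1}}(1+a)^{1/3}$. Nonlinear equations are treated, with a larger disc, in \cite{LRR}.

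More is known for the heat equation on an interval. After the works \cite{AHS,MRR,DE,HKT,O,KNT}, Hartmann and Orsoni \cite{HO} proved that its reachable space is the Bergman space of a square. In higher dimensions, the reachable space of a ball controlled from its whole boundary has been enclosed between two close spaces of holomorphic functions \cite{SW,ET}. To our knowledge, no exact description was available for KdV or ZK with a left Dirichlet control.

Let $a\in\R$, $L>0$, $\Omega:=(-1,0)\times(0,L)$ and $Pu:=u_{xxx}+u_{xyy}+au_x$. Any rectangle can be brought to this form by scaling. We study the system
\begin{align}
u_t+Pu&=0, &&(x,y)\in\Omega,\ t\in(0,T),\label{A1}\\
u(0,y,t)=u_x(0,y,t)=0,\quad u(-1,y,t)&=h(y,t), &&y\in(0,L),\ t\in(0,T),\\
u(x,0,t)=u(x,L,t)&=0, &&x\in(-1,0),\ t\in(0,T),\\
u(x,y,0)&=u_0(x,y), &&(x,y)\in\Omega,\label{A4}
\end{align}
with $h\in L^2((0,L)\times(0,T))$. Its solutions belong to $C([0,T];H^{-1}(\Omega))$; see Proposition \ref{Pwp}. A state $u_1$ is \emph{reachable in time $T$} if $u(\cdot,\cdot,T)=u_1$ for $u_0=0$ and some $h$. The least $L^2$ norm of such an $h$ is the \emph{cost} $\mathcal C_T(u_1)$. Functions are complex valued; for a real target, one may replace $h$ by its real part.

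The closest earlier work is that of Chen and Rosier \cite{CR}, where $L=1$ and $a>0$. They proved that \eqref{A1}--\eqref{A4} is null controllable. They also proved that $u_1\in C^\infty(\overline\Omega)$ is reachable if
\begin{equation}\label{compCR}
P^nu_1(0,y)=\partial_xP^nu_1(0,y)=P^nu_1(x,0)=P^nu_1(x,1)=0\qquad\forall n\in\N,\ \forall(x,y)\in\overline\Omega,
\end{equation}
and if
\begin{equation}\label{gev}
|\partial_x^p\partial_y^qu_1(x,y)|\le C\frac{(p!\,q!)^{s}}{R_1^pR_2^q}\qquad\forall p,q\in\N,\ \forall(x,y)\in\overline\Omega
\end{equation}
with $s=2/3$ and $R_1,R_2>\sqrt[3]{9(a+2)}\,e^{(3e)^{-1}}$. Such targets are entire functions. We answer two questions that this result leaves open.

\medskip
\noindent 1. (Reachable space) Which condition on $u_1$ is both necessary and sufficient?

\noindent 2. (Cost) How large must a control that reaches $u_1$ be?
\medskip

The answers involve the complex variables $z=x+i\xi$ and $w=y+i\eta$. Set $\ell:=(\xi^2/3+\eta^2)^{1/2}$ and
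\[
D:=\Big\{(x,\xi,\eta)\in\R^3;\ |x|+\ell<1,\ \tfrac43\xi^2+\eta^2<1\Big\},\qquad
\cO:=\{(z,w)\in\C^2;\ (x,\xi,\eta)\in D\}.
\]
Thus $D$ is the intersection of a double cone and an elliptic cylinder. On $D$ we define
\[
\delta:=\min\Big\{(1-|x|)^2-\ell^2,\ 1-\tfrac43\xi^2-\eta^2\Big\},\qquad \rho:=\frac{\sqrt\delta}{1-|x|}.
\]
Let $\cA$ be the Hilbert space of the holomorphic functions $u$ on $\cO$ that are odd and $2L$-periodic in $w$, satisfy
\[
P^nu(0,y)=\partial_xP^nu(0,y)=0\qquad\forall n\in\N,\ \forall y\in[0,L],
\]
and have a finite norm
\[
\|u\|_{\cA}^2:=\int_{-L}^L\int_D|u(x+i\xi,y+i\eta)|^2\rho(x,\xi,\eta)\,dx\,d\xi\,d\eta\,dy .
\]
We identify such a function with its restriction to $\Omega$. Our main result is the following.

\begin{theorem}\label{T1}
Let $a\in\R$, $L>0$ and $T>0$. The set of states of \eqref{A1}--\eqref{A4} that are reachable in time $T$ is exactly $\cA$, and there is $C=C(a,L,T)$ such that
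\[
C^{-1}\|u_1\|_{\cA}\le\mathcal C_T(u_1)\le C\|u_1\|_{\cA}\qquad\forall u_1\in\cA .
\]
Moreover, some reachable state has no holomorphic continuation across any point of $\partial\cO$.
\end{theorem}

Let $k_j:=j\pi/L$, $e_j(y):=\sqrt{2/L}\,\sin(k_jy)$ and $\mu_j:=k_j^2-a$ for $j\ge1$. The component of $u$ along $e_j$ solves, with $\mu=\mu_j$ and $P_\mu:=\partial_x^3-\mu\partial_x$, the linear KdV system
\begin{equation}\label{K}
u_t+P_\mu u=0\ \text{ in }(-1,0)\times(0,T),\qquad u(0,t)=u_x(0,t)=0,\quad u(-1,t)=h(t),\qquad u(\cdot,0)=0 .
\end{equation}
Let $H\subset\C$ be the open regular hexagon whose vertices are the sixth roots of unity. It is the section of $D$ by $\{\eta=0\}$. Let $d(z):=\operatorname{dist}(z,\partial H)$, and let $\cB$ be the space of holomorphic functions on $H$ with
\[
\|f\|_{\cB}^2:=\int_H|f(z)|^2\,d(z)\,dx\,d\xi<\infty .
\]
We call $f$ \emph{$\mu$-compatible} if $P_\mu^nf(0)=(P_\mu^nf)'(0)=0$ for all $n\in\N$. The $\mu$-compatible elements of $\cB$ form a closed subspace $\cB_\mu$.

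\begin{theorem}\label{T2}
For all $\mu\in\R$ and $T>0$, the set of final states of \eqref{K} with $h\in L^2(0,T)$ is exactly $\cB_\mu$.
\end{theorem}

Both theorems rest on the operator
\begin{equation}\label{W}
W_\mu f(x):=\frac12\int_{-1}^1I_0\big(\sqrt{\mu(1-t^2)}\big)\,f\Big(x+\frac12+i\frac{\sqrt3}2t\Big)dt,\qquad x\in[-1,0],
\end{equation}
where $I_0(\sqrt\lambda)=\sum_{n\ge0}(\lambda/4)^n/(n!)^2$. It is defined first for entire functions, and we show that it extends continuously from $\cB_\mu$ to $L^2(-1,0)$. It turns the solution of \eqref{K} into the solution of the same equation with the \emph{same} control acting in the right Neumann condition. It also measures the cost.

\begin{theorem}\label{T3}
Let $f_j\in\cB_{\mu_j}$ for $j\ge1$. The $f_j$ are the coefficients of a reachable state $u_1=\sum_jf_je_j$ if and only if $\sum_j\|W_{\mu_j}f_j\|_{L^2(-1,0)}^2<\infty$. In that case
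\[
\inf_{T>0}\mathcal C_T(u_1)^2=\lim_{T\to\infty}\mathcal C_T(u_1)^2=\sum_{j\ge1}\|W_{\mu_j}f_j\|_{L^2(-1,0)}^2 .
\]
\end{theorem}

We now return to the setting of \cite{CR}. On a compact box of $\R^m$, we write $G^{s_1,\dots,s_m}$ for the Gevrey class of the functions such that $|\partial_1^{n_1}\cdots\partial_m^{n_m}u|\le C^{1+n_1+\dots+n_m}(n_1!)^{s_1}\cdots(n_m!)^{s_m}$ for some $C$.

\begin{corollary}\label{C1}
Let $L=1$, $a>0$, $T>0$ and $u_0\in L^2(\Omega)$.
\begin{enumerate}
\item[(i)] The set of states to which $u_0$ can be steered in time $T$ is $\cA$.
\item[(ii)] If $u_1$ satisfies \eqref{compCR}, and \eqref{gev} with $s=1$, $R_1>\sqrt3/2$ and $R_2>1$, then a control $h\in G^{1,3}([0,1]\times[0,T])$ steers $u_0$ to $u_1$.
\item[(iii)] If $0<R_1<\sqrt3/2$, then for every $R_2>0$ some $u_1\notin\cA$ satisfies \eqref{compCR}, and \eqref{gev} with $s=1$.
\end{enumerate}
\end{corollary}

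In particular, no condition on $R_1,R_2$ is needed when $s<1$. For their smaller class of targets, Chen and Rosier obtain smoother controls, in $G^{1,2}$.

Section \ref{S2} collects the facts we need about the function spaces and the one-dimensional systems. In Section \ref{S3} we relate $W_\mu$ to a Helmholtz equation in $H$, and we use harmonic functions in balls of $\R^3$ to obtain estimates that are uniform in $\mu$. The main results are proved in Section \ref{S4}.

\section{Preliminaries}\label{S2}

Throughout, $\omega:=e^{2\pi i/3}$, and $\|\cdot\|$ is the $L^2$ norm of a function of one real variable, or an operator norm. We write $X\asymp Y$ when $X/Y$ lies between two positive constants. For $z\in H$ and $0\le t\le1$,
\begin{equation}\label{dist}
d(z)=\min_{\nu^6=-1}\Big(\frac{\sqrt3}2-\Re(\nu z)\Big),\qquad d(tz)=t\,d(z)+(1-t)\frac{\sqrt3}2 .
\end{equation}
The mean value inequality gives
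\begin{equation}\label{point}
|f(z)|\le C\|f\|_{\cB}\,d(z)^{-3/2}.
\end{equation}
If $|x|\ge1/2$, then $1-\ell^2/(1-|x|)^2\le1-\frac43\xi^2-\eta^2$, so the minimum defining $\delta$ is its first term. Hence, on all of $D$,
\begin{equation}\label{rho}
\rho\le2\Big(1-\frac43\xi^2-\eta^2\Big)^{1/2},\qquad \rho\le\Big(1-\frac{\ell^2}{(1\pm x)^2}\Big)^{1/2}.
\end{equation}
For $k\ge0$ and $f$ holomorphic in $H$, we set
\[
\|f\|_k^2:=\int_D|f(x+i\xi)|^2e^{2k\eta}\rho\,dx\,d\xi\,d\eta .
\]
Since $\rho$ is even in each variable, this norm is invariant under $f(z)\mapsto f(-z)$.

\begin{lemma}\label{Lnorm}
(i) We have $\|f\|_k\le e^{|k-k'|}\|f\|_{k'}$ and $\|f\|_0\asymp\|f\|_{\cB}$.

(ii) The space $\cA$ consists of the sums $u=\sum_jf_j(z)e_j(w)$ with $f_j\in\cB_{\mu_j}$ and $\sum_j\|f_j\|_{k_j}^2<\infty$. Moreover $\|u\|_{\cA}^2=2\sum_j\|f_j\|_{k_j}^2$.
\end{lemma}

\begin{proof}
(i) The first claim holds because $|\eta|<1$ in $D$. Write $\delta=\delta_0(z)-\eta^2$, so that $D=\{z\in H,\ \eta^2<\delta_0(z)\}$. Treating the cases $|x|\ge1/2$ and $|x|\le1/2$ separately, we find
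\[
\int\rho\,d\eta=\frac\pi2\,\frac{\delta_0(z)}{1-|x|}\asymp\min\Big\{1-|x|-\frac{|\xi|}{\sqrt3},\ \frac{\sqrt3}2-|\xi|\Big\}\asymp d(z).
\]
(ii) If $u\in\cA$ and $z\in H$, then $u(z,\cdot)$ is the sum of its sine series in the strip $\eta^2<\delta_0(z)$. The coefficients $f_j(z)=\int_0^Lu(z,y)e_j(y)dy$ are holomorphic in $H$. They are $\mu_j$-compatible because $P(fe_j)=(P_{\mu_j}f)e_j$. Parseval's identity gives
\[
\int_{-L}^L|u(z,y+i\eta)|^2dy=2\sum_j|f_j(z)|^2\cosh(2k_j\eta),
\]
and we integrate against $\rho$. Conversely, a series as in the statement converges in $\cA$ by the same identity.
\end{proof}

Fix $\mu\in\R$ and let $p(r):=r^3-\mu r$. Integrating over large circles, we define the entire functions
\[
g_n(z):=\frac1{2\pi i}\oint\frac{e^{rz}}{p(r)^{n+1}}dr,\qquad
G(z,s):=\frac1{2\pi i}\oint\frac{e^{rz}}{p(r)+s}dr=\sum_{n\ge0}(-s)^ng_n(z).
\]
They vanish to second order at $z=0$ and satisfy $P_\mu g_0=0$, $P_\mu g_n=g_{n-1}$ and $P_\mu G=-sG$. They are therefore $\mu$-compatible. Up to signs, the $g_n$ are the generating functions of \cite{MRRR,CR}. When the roots $r_1,r_2,r_3$ of $p+s$ are simple,
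\begin{equation}\label{G}
G(z,s)=\sum_{l=1}^3\frac{e^{r_lz}}{p'(r_l)}.
\end{equation}

A function is $0$-compatible exactly when $f(\omega z)=\omega^2f(z)$ near $0$. The general case reduces to this one through an operator of the type introduced by Delsarte and Lions \cite{DL}.

\begin{lemma}\label{LT}
There is an entire function $\mathcal N$ on $\C^2$, depending on $\mu$, such that
$\cT f(z):=f(z)+\int_0^z\mathcal N(z,\zeta)f(\zeta)d\zeta$ has the following properties.
\begin{enumerate}
\item[(i)] $\cT$ is an automorphism of the space of holomorphic functions on any open set that is star-shaped about $0$. It maps $z^{3n+2}/(3n+2)!$ to $g_n$, and $\cT f$ is $\mu$-compatible if and only if $f$ is $0$-compatible.
\item[(ii)] We have $|\cT^{\pm1}f(z)-f(z)|\le C\|f\|_{\cB}\,d(z)^{-1/2}$, and $\cT:\cB_0\to\cB_\mu$ is an isomorphism.
\item[(iii)] The span of the $g_n$ is dense in $\cB_\mu$. For $0<c\le\infty$, every $\mu$-compatible holomorphic function on $cH$ is a locally uniform limit of elements of this span.
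\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map $r\mapsto r(1-\mu r^{-2})^{1/3}$ is conformal near infinity. Its inverse $\mathsf r$ satisfies
\begin{equation}\label{conf}
\mathsf r(\lambda)=\lambda+O(1/\lambda),\qquad p(\mathsf r(\lambda))=\lambda^3 .
\end{equation}
Expand $e^{(\mathsf r(\lambda)-\lambda)z}\mathsf r'(\lambda)=\sum_{m\ge0}c_m(z)\lambda^{-m}$. Here $c_0=1$, the $c_m$ are entire, and $|c_m(z)|\le C^{m+1}e^{C|z|}$. Set $\mathcal N(z,\zeta):=\sum_{m\ge1}c_m(z)(z-\zeta)^{m-1}/(m-1)!$. Then
\[
\cT\Big(\frac{z^{3n+2}}{(3n+2)!}\Big)=\sum_{m\ge0}\frac{c_m(z)z^{3n+2+m}}{(3n+2+m)!}
=\frac1{2\pi i}\oint\frac{e^{\mathsf r(\lambda)z}\mathsf r'(\lambda)}{\lambda^{3n+3}}d\lambda=g_n(z).
\]
By the Neumann series, the Volterra operator $\cT$ has an inverse of the same form, with an entire kernel. It preserves the order of vanishing at $0$.

Near $0$, write $f=f_1+f_2$, where $f_1$ collects the powers $z^{3n+2}$. Then $\cT f_1$ is a convergent series in the $g_n$, so it is $\mu$-compatible. If $f_2\ne0$, then $\cT f_2$ vanishes to exact order $3n+m$ for some $n$ and some $m\in\{0,1\}$. Hence $\partial^mP_\mu^n\cT f_2(0)\ne0$, and $\cT f$ is not $\mu$-compatible.

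(ii) By \eqref{dist} and \eqref{point}, $\int_0^1|f(tz)|dt\le C\|f\|_{\cB}\,d(z)^{-1/2}$. This gives the estimate, and so $\cT^{\pm1}$ are bounded on $\cB$.

(iii) By (i) and (ii), we may assume $\mu=0$. A $0$-compatible function on $cH$ is a locally uniform limit of polynomials $q$, by Runge's theorem. We may replace each $q$ by $\frac13\sum_{m=0}^2\omega^{m}q(\omega^mz)$, which contains only the powers $z^{3n+2}$. Finally, let $f\in\cB_0$ and $t<1$. Then $\|f(t\,\cdot)\|_{\cB}\le t^{-1}\|f\|_{\cB}$ by \eqref{dist}, and $f(t\,\cdot)\to f$ pointwise as $t\to1$. Hence $f(t\,\cdot)\to f$ in $\cB$, and density follows.
\end{proof}

Let $E(s):=G(-1,s)$. If $E(s)=0$, multiplying $P_\mu G=-sG$ by $\overline G$ and integrating over $(-1,0)$ gives $2\Re s\,\|G\|^2=-|G_x(-1,s)|^2$. So $E$ has no zero with $\Re s>0$. We set $\gamma:=0$ if $\mu\ge9$ and $\gamma:=1$ otherwise, and we introduce the transfer function
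\[
K(z,\tau):=\frac{G(z,\gamma+i\tau)}{E(\gamma+i\tau)},\qquad\tau\in\R .
\]

\begin{lemma}\label{LK}
(i) Let $\mu=k^2$ with $k\ge3$. Write $\tau=-2\beta(4\beta^2+k^2)$ with $\beta\in\R$, and let $\alpha:=(k^2+3\beta^2)^{1/2}$. Then $E(i\tau)\ne0$ and
\[
K(z,\tau)=m_1e^{(-\alpha+i\beta)(z+1)}+m_2e^{(\alpha+i\beta)(z-1)}+m_3e^{-2i\beta z-\alpha},
\]
where the $m_l$ depend only on $(k,\beta)$ and $1/8\le|m_l|\le8$.

(ii) Let $\mu\in\R$ be fixed and $\sigma:=|\tau|^{1/3}$. There are bounded functions $m_\nu$ such that, on $\overline H\times\R$,
\[
K(z,\tau)=\sum_{\nu^6=-1}m_\nu(\tau)e^{\sigma(\nu z-\sqrt3/2)}+O\Big(\frac{e^{-\sigma d(z)}}{1+\sigma}\Big),\qquad|\partial_z^nK(z,\tau)|\le C_n(1+\sigma)^n .
\]
\end{lemma}

\begin{proof}
(i) The roots of $p+i\tau$ are $r_1=-\alpha+i\beta$, $r_2=\alpha+i\beta$ and $r_3=-2i\beta$. The numbers $|p'(r_1)|=|p'(r_2)|=2\alpha(\alpha^2+9\beta^2)^{1/2}$ and $|p'(r_3)|=\alpha^2+9\beta^2$ lie in $[\alpha^2,4\alpha^2]$. Since $e^\alpha>16$, \eqref{G} yields $e^\alpha/(8\alpha^2)\le|E(i\tau)|\le2e^\alpha/\alpha^2$. The claim follows, with $|m_l|=e^\alpha/|p'(r_l)E(i\tau)|$.

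(ii) It suffices to consider large $\sigma$. By \eqref{conf}, the roots of $p+\gamma+i\tau$ are $\nu\sigma+O(1/\sigma)$, where $\nu^3=-i\operatorname{sgn}\tau$. These three values of $\nu$ have real parts $0$ and $\pm\sqrt3/2$. Thus $|p'(r_l)|\sim3\sigma^2$ and $|E|\sim e^{\sqrt3\sigma/2}/(3\sigma^2)$. We conclude by \eqref{G} and \eqref{dist}.
\end{proof}

For $h\in L^2(\R)$ with compact support, let $\hat h(\tau):=\int e^{-(\gamma+i\tau)t}h(t)dt$ and
\begin{equation}\label{sol}
u(z,t):=\frac1{2\pi}\int_\R e^{(\gamma+i\tau)t}K(z,\tau)\hat h(\tau)\,d\tau,\qquad z\in H .
\end{equation}
Since $|K|\le Ce^{-\sigma d(z)}$, the function $u(\cdot,t)$ is holomorphic in $H$ and $\mu$-compatible.

Suppose that $h$ is smooth and vanishes for $t\le t_0$. Then $u$ is smooth on $\overline H\times\R$ and satisfies the equation and boundary conditions in \eqref{K}. The norm $\|u(\cdot,t)\|_{L^2(-1,0)}$ is nonincreasing for $t\le t_0$, and it tends to $0$ as $t\to-\infty$ by the Riemann--Lebesgue lemma. So $u=0$ for $t\le t_0$. For $t_0=0$, \eqref{sol} is therefore the classical solution of \eqref{K}, which is unique by the energy estimate. By density, $u(\cdot,t)$ depends only on $h|_{(-\infty,t)}$ for every $h$.

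Consider now \eqref{A1}--\eqref{A4} with $u_0=0$ and $h=\sum_jh_j(t)e_j(y)$. We set $u:=\sum_ju_je_j$, where $u_j$ is given by \eqref{sol} with $\mu_j$ and $h_j$. The next result shows that this is the continuous extension of the classical solution map, that is, the usual solution by transposition. Its proof also applies to the single equation \eqref{K}. For $u_0\in L^2(\Omega)$, one adds the free evolution, which is given by a contraction semigroup \cite{STW}.

\begin{proposition}\label{Pwp}
The map $h\mapsto u$ is continuous from $L^2((0,L)\times(0,T))$ to
\[
C([0,T];H^{-1}(\Omega))\cap C\big([-1,0];L^2((0,L)\times(0,T))\big).
\]
Furthermore, $u\in G^{1,1,3}([-1+\varepsilon,0]\times[0,L]\times[0,T])$ for every $\varepsilon\in(0,1)$.
\end{proposition}

\begin{proof}
Let $K_j$ be the transfer function for $\mu_j$. If $\mu_j\ge9$, write $(\sqrt3\beta,\sqrt{\mu_j})=\alpha(\sin\vartheta,\cos\vartheta)$ with $|\vartheta|<\pi/2$. We have $\alpha\asymp j+\sigma$ and $|k_j-\sqrt{\mu_j}|\le\sqrt{|a|}$. After multiplication by $e^{k_j|\eta|}$, the three terms in Lemma \ref{LK}(i) have moduli $\asymp e^{\alpha\phi_l}$, where
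\begin{equation}\label{phases}
\phi_{1,2}:=\mp x-1-\frac{\xi}{\sqrt3}\sin\vartheta+|\eta|\cos\vartheta,\qquad
\phi_3:=-1+\frac{2\xi}{\sqrt3}\sin\vartheta+|\eta|\cos\vartheta .
\end{equation}
Note that
\begin{equation}\label{supphi}
\sup_\vartheta\max_l\phi_l=\max\Big\{|x|+\ell,\ \big(\tfrac43\xi^2+\eta^2\big)^{1/2}\Big\}-1 .
\end{equation}
We use Lemma \ref{LK}(ii) for the finitely many remaining $j$. Altogether, $|K_j(z,\tau)e_j(w)|\le Ce^{-c(j+\sigma)}$ on each compact subset of $\cO$. On such a set, $|\partial_t^nu|\le C^{n+1}(3n)!\,\|h\|_{L^2}$, and Cauchy's estimates give the Gevrey regularity.

For $x\in[-1,0]$, Lemma \ref{LK} gives $|K_j(x,\tau)|\le Ce^{-2c\sigma(1+x)}$ uniformly in $j$. Continuity in $x$ with values in $L^2$ follows from Plancherel's theorem and dominated convergence. Moreover,
\[
(1+x)|u_j(x,t)|\le C\int_0^\infty e^{-c\sigma(1+x)}\psi_j(\sigma)d\sigma,\qquad\psi_j(\sigma):=\sigma\big(|\hat h_j(\sigma^3)|+|\hat h_j(-\sigma^3)|\big),
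\]
and $\|\psi_j\|\le C\|h_j\|$. The Laplace transform is bounded on $L^2(0,\infty)$, so $\|(1+x)u(\cdot,\cdot,t)\|_{L^2(\Omega)}\le C\|h\|_{L^2}$. Hardy's inequality gives the bound in $H^{-1}(\Omega)$, and continuity in $t$ follows by density.
\end{proof}

We denote by $\Phi_Th:=u(\cdot,T)$ the final state of \eqref{K}.

\begin{proposition}\label{PPhi}
For every $\mu\in\R$, the operator $\Phi_T:L^2(0,T)\to\cB_\mu$ is bounded and has dense range.
\end{proposition}

\begin{proof}
Insert Lemma \ref{LK}(ii) in \eqref{sol}. By the Cauchy--Schwarz inequality, the remainder contributes at most $C\|h\|d(z)^{-1/2}$, which is square integrable with the weight $d$. Each main term has the form $F(\zeta)=\int_0^\infty e^{-\sigma\zeta}\sigma\psi(\sigma)d\sigma$, with $\zeta=\sqrt3/2-\nu z$ and $\|\psi\|\le C\|h\|$. We have $d(z)\le\Re\zeta$, and Plancherel's theorem gives $\int_{\Re\zeta>0}|F|^2\Re\zeta=\frac\pi2\|\psi\|^2$. So $\Phi_T$ is bounded.

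For density we use the flatness approach of \cite{MRRR}. By Lemma \ref{LT}, $|g_n|\le C^{n+1}/(3n)!$ on any bounded set. So if $\theta$ is of Gevrey class $2$ and vanishes for $t\le0$, then
\begin{equation}\label{flat}
u(z,t):=\sum_{n\ge0}(-1)^n\theta^{(n)}(t)g_n(z)
\end{equation}
is a classical solution of \eqref{K} with $h=u(-1,\cdot)$. If $\theta(t)=(T-t)^m/m!$ near $T$, then $u(\cdot,T)=g_m$. We conclude by Lemma \ref{LT}(iii).
\end{proof}

We finally recall some facts from \cite{R1997} about the Neumann control system
\begin{equation}\label{Neu}
v_t+P_\mu v=0\ \text{ in }(-1,0)\times(0,T),\qquad v(-1,t)=v(0,t)=0,\quad v_x(0,t)=h(t),\qquad v(\cdot,0)=0 .
\end{equation}
Set $\Psi_Th:=v(\cdot,T)$. The operator $A=-P_\mu$ with domain $\{f\in H^3\cap H_0^1(-1,0);\ f'(0)=0\}$ generates a contraction semigroup $S(t)$ on $L^2(-1,0)$. Its adjoint is $P_\mu$ with domain $\{f\in H^3\cap H_0^1(-1,0);\ f'(-1)=0\}$. We include the short proof of the next lemma, which uses the multipliers of \cite{R1997}, to track the dependence on $\mu$.

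\begin{lemma}\label{LN}
The operator $\Psi_T$ is bounded from $L^2(0,T)$ to $L^2(-1,0)$, and $\Psi_T\Psi_T^*=I-S(T)S(T)^*$. The operator $S(T)$ is compact. If $\mu\ge0$, then $\|S(T)\|^2\le\big((\mu+3\pi^2)T\big)^{-1}$.
\end{lemma}

\begin{proof}
Let $\varphi(t)=S(t)^*\varphi_0$, with $\varphi_0$ in the domain of $A^*$. Integrations by parts give
\begin{gather*}
\langle\Psi_Th,\varphi_0\rangle=\int_0^Th(t)\overline{\varphi_x(0,T-t)}\,dt,\\
\frac d{dt}\|\varphi\|^2=-|\varphi_x(0,t)|^2,\qquad
\frac d{dt}\int_{-1}^0|x|\,|\varphi|^2dx=-3\|\varphi_x\|^2-\mu\|\varphi\|^2 .
\end{gather*}
The first two identities yield $\|\Psi_T^*\varphi_0\|^2=\|\varphi_0\|^2-\|S(T)^*\varphi_0\|^2$. The last two yield, for all $\varphi_0\in L^2$ by density,
\[
T\|\varphi(T)\|^2\le\int_0^T\|\varphi\|^2dt,\qquad\int_0^T\big(3\|\varphi_x\|^2+\mu\|\varphi\|^2\big)dt\le\|\varphi_0\|^2 .
\]
The norm bound follows from Poincar\'e's inequality. If $\varphi_0^n\rightharpoonup0$, then $\varphi^n$ is bounded in $L^2(0,T;H_0^1)$, and it tends to $0$ in $L^2(0,T;H^{-1})$ by dominated convergence. So it tends to $0$ in $L^2(0,T;L^2)$, and $\|\varphi^n(T)\|\to0$. This proves compactness.
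\end{proof}

\section{Transmutation}\label{S3}

For an entire function $f$, we set
\begin{equation}\label{V}
V_f(x,\xi):=\frac\xi2\int_{-1}^1I_0\Big(\sqrt{\tfrac43\mu\xi^2(1-t^2)}\Big)f(x+i\xi t)\,dt .
\end{equation}
This is an entire function of $(x,\xi)$, odd in $\xi$. It is the classical solution (see \cite{V}) of the Cauchy problem
\begin{equation}\label{Helm}
V_{xx}+V_{\xi\xi}=\tfrac43\mu V,\qquad V(x,0)=0,\qquad V_\xi(x,0)=f(x).
\end{equation}
Indeed, termwise integration gives
\begin{equation}\label{Vexp}
V_f=e^{rx}\,\frac{\sinh(\kappa\xi)}\kappa\qquad\text{for }f(z)=e^{rz}\text{ and }\kappa^2=\tfrac43\mu-r^2,
\end{equation}
and the exponentials span a dense subspace of the entire functions. Comparing \eqref{V} with \eqref{W}, we see that $W_\mu f$ is a multiple of the trace of $V_f$ on the upper side of $H$:
\begin{equation}\label{WV}
W_\mu f(x)=\frac2{\sqrt3}V_f\Big(x+\frac12,\frac{\sqrt3}2\Big).
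\end{equation}
We write $\cE(V):=|\nabla V|^2+\frac43\mu|V|^2$. The key observation is that the compatibility conditions express a symmetry of $V_f$.

\begin{lemma}\label{Lsym}
Let $f$ be entire and $\mu$-compatible. Then $V_f$ is odd with respect to each of the three lines $\xi=0$ and $\xi=\pm\sqrt3x$. Furthermore,
\begin{gather}
W_\mu f(-1)=W_\mu f(0)=0,\qquad(W_\mu f)'(0)=f(-1),\label{BC}\\
\int_H\cE(V_f)\,d(z)\,dx\,d\xi=\frac94\|W_\mu f\|^2 .\label{energy}
\end{gather}
\end{lemma}

\begin{proof}
First let $f=G(\cdot,s)$, with simple roots $r_l$. If $(l,m,n)$ is a cyclic permutation of $(1,2,3)$, then
\[
\tfrac43\mu-r_l^2=\tfrac13(r_m-r_n)^2,\qquad p'(r_l)(r_m-r_n)=(r_1-r_2)(r_1-r_3)(r_2-r_3)=:\Delta_0 .
\]
Hence \eqref{G} and \eqref{Vexp} give
\[
V_f(x,\xi)=\frac{\sqrt3}{2\Delta_0}\det\begin{pmatrix}
e^{r_1x}&e^{r_1\xi/\sqrt3}&e^{-r_1\xi/\sqrt3}\\
e^{r_2x}&e^{r_2\xi/\sqrt3}&e^{-r_2\xi/\sqrt3}\\
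e^{r_3x}&e^{r_3\xi/\sqrt3}&e^{-r_3\xi/\sqrt3}
\end{pmatrix},
\]
which vanishes on the three lines. This property passes to all $s$ by continuity, to the $g_n$ by expansion in $s$, and to all entire $\mu$-compatible $f$ by Lemma \ref{LT}(iii). The sum of $V=V_f$ and its mirror image in one of the lines is an analytic solution of the equation in \eqref{Helm} with zero Cauchy data on that line. It therefore vanishes.

In particular, $V$ vanishes at the vertices of $H$ and is invariant under multiplication by $\omega$. Multiplication by $\omega^2$ sends the vertex $-1$ to $e^{i\pi/3}$, and the vector $(0,1)$ to $(\sqrt3/2,-1/2)$. Since $\nabla V(-1,0)=f(-1)\,(0,1)$, we get $V_x(1/2,\sqrt3/2)=\frac{\sqrt3}2f(-1)$. Now \eqref{BC} follows from \eqref{WV}.

Consider the triangle $\triangle$ with vertices $0$, $e^{i\pi/3}$ and $\omega$. There $d=\sqrt3/2-\xi$ is affine, and $|V|^2$ vanishes together with its gradient on the two sides through $0$. Since $\Delta|V|^2=2\cE(V)$, Green's formula gives
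\[
2\int_\triangle\cE(V)\,d(z)\,dx\,d\xi=\int_{-1/2}^{1/2}\Big|V\Big(x,\frac{\sqrt3}2\Big)\Big|^2dx=\frac34\|W_\mu f\|^2 .
\]
The six triangles that make up $H$ contribute equally, which proves \eqref{energy}.
\end{proof}

We want to compare \eqref{energy} with $\|f\|_k^2$ uniformly in $k=\sqrt\mu$. Adding a variable removes the parameter and makes $V_f$ harmonic. The next lemma is a quantitative form, suited to our purpose, of the classical link between harmonic functions in a ball and holomorphic functions in a Lie ball \cite{S}.

\begin{lemma}\label{Lball}
Let $U(X,\xi,Y)$ be an entire function that is harmonic on $\R^3$ and odd in $\xi$. Define the entire function $F(\zeta_1,\zeta_2)$ by $U_\xi(X,0,Y)=F(X+iY,X-iY)$. Let $B\subset\R^3$ be the ball of center $0$ and radius $R$, and let $q_l:=R^2-|\zeta_l|^2$. Then, with absolute constants $c,C>0$ and the Lebesgue measure of $\C^2$,
\begin{equation}\label{ball}
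cR\int_{\{q_1,q_2>0\}}\frac{|F|^2}{\sqrt{q_1q_2}}\le\int_B|\nabla U|^2\le CR\lim_{\varepsilon\to0}\frac1\varepsilon\int_{\{0<\min(q_1,q_2)<\varepsilon\}}|F|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By scaling, we may take $R=1$. If $F=\sum c_{mn}\zeta_1^m\zeta_2^n$, then $U=\sum c_{mn}U_{mn}$, where $U_{mn}$ is the odd harmonic polynomial associated with $\zeta_1^m\zeta_2^n$. Put $N=m+n+1$ and $M=|m-n|$. In spherical coordinates about the $\xi$-axis,
\[
U_{mn}=r^N\,\frac{\mathsf P_N^M(\xi/r)}{(\mathsf P_N^M)'(0)}\,e^{i(m-n)\varphi},
\]
where $\mathsf P_N^M$ is the associated Legendre function. Since $N+M$ is odd, we have \cite[\S14.5, \S14.17]{NIST}
\[
|(\mathsf P_N^M)'(0)|=\frac{(N+M)!!}{(N-M-1)!!},\qquad\int_{-1}^1(\mathsf P_N^M)^2=\frac2{2N+1}\frac{(N+M)!}{(N-M)!}.
\]
Let $s_m:=(2m)!!/(2m+1)!!$. The $U_{mn}$ are orthogonal on the unit sphere, with squared norms $4\pi s_ms_n/(2N+1)$. By Green's formula,
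\[
\int_B|\nabla U|^2=\sum\frac{4\pi N}{2N+1}s_ms_n|c_{mn}|^2\asymp\sum s_ms_n|c_{mn}|^2 .
\]
In polar coordinates, the integral on the left of \eqref{ball} equals $4\pi^2\sum s_ms_n|c_{mn}|^2$. The limit on the right equals $\pi^2\sum\big(\frac1{m+1}+\frac1{n+1}\big)|c_{mn}|^2$. It remains to note that $s_m^2\le1/(m+1)$, by induction.
\end{proof}

We now average \eqref{ball} over the balls inscribed in a wedge. Let $\Sigma:=\{(x,\xi);\ |\xi|<\sqrt3x\}$, and let $d_\Sigma:=(\sqrt3x-|\xi|)/2$ be the distance to its boundary. Let $\cK\subset\Sigma$ be the open kite with vertices $0$, $\frac12e^{\pm i\pi/3}$ and $1$.

\begin{proposition}\label{Pwedge}
There is an absolute constant $C$ such that, for $k\ge0$, $\mu=k^2$ and every entire function $f$,
\begin{align}
\int_{\{\ell<x\}}|f(x+i\xi)|^2e^{2k\eta}\Big(1-\frac{\ell^2}{x^2}\Big)^{1/2}dx\,d\xi\,d\eta&\le C\int_\Sigma\cE(V_f)\,d_\Sigma\,dx\,d\xi,\label{wa}\\
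\int_{\cK}\cE(V_f)\,d_\Sigma\,dx\,d\xi&\le C\|f(1+\cdot)\|_k^2 .\label{wb}
\end{align}
\end{proposition}

\begin{proof}
The function $U(x,\xi,Y):=V_f(x,\xi)e^{-2ikY/\sqrt3}$ is harmonic, and $|\nabla U|^2=\cE(V_f)$. For $b>0$, let $B_b$ be the ball of center $(2b,0,0)$ and radius $\sqrt3b$. Set
\[
J(b_0):=\int_0^{b_0}\Big(\int_{B_b}|\nabla U|^2\Big)\frac{db}b,\qquad b_0\in\{\tfrac12,\infty\}.
\]
We shall use twice the identity
\begin{equation}\label{swap}
3b^2-(x-2b)^2=3x^2-(b-2x)^2 .
\end{equation}

\smallskip\noindent\emph{Step 1. Real variables.}
By \eqref{swap}, $(x,\xi,Y)\in B_b$ if and only if $(x,\xi)\in\Sigma$ and $(b,Y)$ lies in the disc of center $(2x,0)$ and radius $(3x^2-\xi^2)^{1/2}$. On this disc, $(2-\sqrt3)x<b<(2+\sqrt3)x$. Its measure for $db\,dY/b$ is therefore $\asymp(3x^2-\xi^2)/x\asymp d_\Sigma$. On $\cK$ we have
\[
2x-\frac12\le\frac{\sqrt3}2(3x^2-\xi^2)^{1/2},
\]
since this holds at the four vertices and the right-hand side is concave on $\overline\Sigma$. So for $(x,\xi)\in\cK$, at least a fixed fraction of the disc lies in $\{b<1/2\}$. By Fubini's theorem,
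\begin{equation}\label{real}
J(\infty)\le C\int_\Sigma\cE(V_f)\,d_\Sigma,\qquad\int_{\cK}\cE(V_f)\,d_\Sigma\le CJ(\tfrac12).
\end{equation}

\smallskip\noindent\emph{Step 2. Complex variables.}
We apply Lemma \ref{Lball} in $B_b$. We evaluate $U_\xi(\cdot,0,\cdot)$ at the complex point $(x+i\xi,\,Y+i\frac{\sqrt3}2\eta)$, and we use $(x,\xi,Y,\eta)$ as real coordinates on $\C^2$. The Jacobian of the passage to $(\zeta_1,\zeta_2)$ is an absolute constant, and
\[
|F|^2=|f(x+i\xi)|^2e^{2k\eta}
\]
does not depend on $(b,Y)$. With $x_{1,2}:=x\mp\frac{\sqrt3}2\eta$ and $Y_{1,2}:=\mp\xi$, \eqref{swap} gives
\begin{equation}\label{q}
q_l=3b^2-(x_l-2b)^2-(Y-Y_l)^2=3x_l^2-(b-2x_l)^2-(Y-Y_l)^2 .
\end{equation}
Fix $(x,\xi,\eta)$. The set $\Delta_l:=\{(b,Y);\ b>0,\ q_l>0\}$ is empty if $x_l\le0$. Otherwise it is the disc of center $(2x_l,Y_l)$ and radius $\sqrt3x_l$. The two radii have sum $2\sqrt3x$ and difference $3|\eta|$. The distance between the two centers is $2\sqrt3\ell\ge3|\eta|$.

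\smallskip\noindent\emph{Step 3. Proof of \eqref{wa}.}
The function $\Pi_r:=(r^2-|\cdot|^2)^{-1/2}\mathbf 1_{\{|\cdot|<r\}}$ on $\R^2$ has the Fourier transform $2\pi\sin(r|\lambda|)/|\lambda|$. Hence $\Pi_r*\Pi_{r'}=\pi\int_{|r-r'|}^{r+r'}\Pi_t\,dt$. For almost every $(x,\xi,\eta)$ with $\ell<x$, we obtain
\[
\int_{\Delta_1\cap\Delta_2}\frac{db\,dY}{\sqrt{q_1q_2}}=\pi\int_{2\sqrt3\ell}^{2\sqrt3x}\frac{dt}{\sqrt{t^2-12\ell^2}}=\pi\operatorname{arcosh}\frac x\ell\ge\pi\Big(1-\frac{\ell^2}{x^2}\Big)^{1/2}.
\]
Integrate the left inequality in \eqref{ball}, with $R=\sqrt3b$, against $db/b$. This bounds the left-hand side of \eqref{wa} by $CJ(\infty)$, and we conclude by \eqref{real}.

\smallskip\noindent\emph{Step 4. Proof of \eqref{wb}.}
Consider the convex set $Q:=\Delta_1\cap\Delta_2\cap\{b<1/2\}$. We claim that if $Q\ne\emptyset$, then
\begin{equation}\label{claim}
(x-1,\xi,\eta)\in D\qquad\text{and}\qquad(\diam Q)^2\le12\,\delta(x-1,\xi,\eta).
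\end{equation}
Pick $(b,Y)\in Q$ and let $q:=\min(q_1,q_2)>0$. The triangle inequality and the concavity of $r\mapsto\sqrt{r^2-q}$ give
\[
2\sqrt3\ell\le\sqrt{3x_1^2-q}+\sqrt{3x_2^2-q}\le2\sqrt{3x^2-q}.
\]
Thus $x>0$ and $x^2-\ell^2\ge q/3$. So far we have used only $b>0$ and $q_l\ge q$. Since $b<1/2$, the first expression in \eqref{q} shows that the substitution $(x,\eta,b)\mapsto(2-x,-\eta,1-b)$ does not decrease $q_l$. So we also have $2-x>0$ and $(2-x)^2-\ell^2\ge q/3$. Finally,
\[
q\le\frac{q_1+q_2}2\le3b^2-\xi^2-\frac34\eta^2\le\frac34\Big(1-\frac43\xi^2-\eta^2\Big).
\]
Hence $(x-1,\xi,\eta)\in D$, and $q\le3\delta(x-1,\xi,\eta)$ throughout $Q$. At the midpoint of two points of $Q$ at distance $t$, the second expression in \eqref{q} gives $q\ge t^2/4$. This proves \eqref{claim}.

Let $Q_\varepsilon:=\{(b,Y)\in Q;\ \min(q_1,q_2)<\varepsilon\}$. A point of $Q$ where $q_l<\varepsilon$ lies within $\varepsilon/(\sqrt3x_l)$ of $\partial\Delta_l$, hence of $\partial Q$. Also $x_l\ge(1-\sqrt3/2)x$, because $|\eta|\le\ell<x$. In a planar convex set, the points within distance $t$ of the boundary have area at most $t$ times the perimeter, and the perimeter is at most $\pi$ times the diameter. Using \eqref{claim} and $x\ge1-|x-1|$, we get
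\[
\frac{|Q_\varepsilon|}\varepsilon\le C\,\frac{\diam Q}x\le C\rho(x-1,\xi,\eta).
\]
The right inequality in \eqref{ball}, Fatou's lemma and Fubini's theorem now yield
\[
J(\tfrac12)\le C\liminf_{\varepsilon\to0}\int|f(x+i\xi)|^2e^{2k\eta}\frac{|Q_\varepsilon|}\varepsilon\,dx\,d\xi\,d\eta\le C\|f(1+\cdot)\|_k^2 .
\]
Together with \eqref{real}, this proves \eqref{wb}.
\end{proof}

\begin{proposition}\label{Punif}
Let $k\ge0$ and $\mu=k^2$. There is an absolute constant $C$ such that
\begin{enumerate}
\item[(i)] $\|W_\mu f\|\le C\|f\|_k$ for every entire $\mu$-compatible function $f$;
\item[(ii)] if $k\ge3$, then $\|\Phi_Th\|_k\le C\|h\|$ for all $T>0$ and $h\in L^2(0,T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Up to a null set, $H$ is the union of the kites $\cK-1$ and $1-\cK$ and of their images under multiplication by $\omega$ and $\omega^2$. For $z\in\cK$ we have $d(\pm(z-1))=d_\Sigma(z)$. Apply \eqref{wb} to $f(z-1)$ and to $f(1-z)$. The rotation invariance of $V_f$ and \eqref{energy} give the result.

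(ii) We use Lemma \ref{LK}(i) and the variable $\beta$ in \eqref{sol}. Since $|d\tau/d\beta|=2(\alpha^2+9\beta^2)\le8\alpha^2$, we get $\Phi_Th=f_1(1+z)+f_2(1-z)+f_3(z)$, where
\[
f_l(z)=\int_\R e^{(-\alpha+i\beta)z}\alpha\psi_l(\beta)d\beta\quad(l=1,2),\qquad
f_3(z)=\int_\R e^{-2i\beta z-\alpha}\alpha\psi_3(\beta)d\beta,
\]
and $\|\psi_l\|\le C\|h\|$. It suffices to bound the norm $\|\cdot\|_k$ of each term by $C\|\psi_l\|$. By Fatou's lemma, we may assume that $\psi_l$ has compact support, so that $f_l$ is entire.

For $f_3$, we use the first bound in \eqref{rho}, Plancherel's theorem in $x\in\R$, and a rotation in the variables $(2\xi/\sqrt3,\eta)$:
\begin{align*}
\|f_3\|_k^2&\le C\int_\R\alpha^2|\psi_3|^2e^{-2\alpha}\int_{\{\frac43\xi^2+\eta^2<1\}}e^{4\beta\xi+2k\eta}\Big(1-\frac43\xi^2-\eta^2\Big)^{1/2}d\xi\,d\eta\,d\beta\\
&\le C\int_\R\alpha^2|\psi_3|^2\int_{-1}^1e^{-2\alpha(1-t)}(1-t^2)\,dt\,d\beta\le C\|\psi_3\|^2 .
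\end{align*}
Now let $l\in\{1,2\}$. For $r=-\alpha+i\beta$, we may take $\kappa=(\alpha+3i\beta)/\sqrt3$ in \eqref{Vexp}. Thus $V_{f_l}(x,\xi)=Z(x,\xi)-Z(x,-\xi)$, where
\[
Z=\int_\R e^{-2\alpha n/\sqrt3+2i\beta t}\,\frac{\alpha\psi_l(\beta)}{2\kappa}\,d\beta,\qquad n:=\frac{\sqrt3x-\xi}2,\quad t:=\frac{x+\sqrt3\xi}2 .
\]
The coordinates $(n,t)$ are orthonormal, $d_\Sigma\le n$ on $\Sigma$, and $\alpha\le2|\kappa|$. Plancherel's theorem in $t$ gives
\[
\int_\Sigma\cE(V_{f_l})\,d_\Sigma\le4\int_{\{n>0\}}\cE(Z)\,n\le C\int_\R\alpha^2|\psi_l|^2\int_0^\infty ne^{-4\alpha n/\sqrt3}\,dn\,d\beta\le C\|\psi_l\|^2 .
\]
By \eqref{wa} and the second bound in \eqref{rho}, $\|f_l(1\pm\cdot)\|_k\le C\|\psi_l\|$.
\end{proof}

We can now link the Dirichlet and Neumann control problems.

\begin{proposition}\label{PW}
For every $\mu\in\R$, $W_\mu$ extends from the entire $\mu$-compatible functions to a bounded operator $\cB_\mu\to L^2(-1,0)$. This operator is Fredholm of index $0$, it is injective if $\mu\ge0$, and
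\begin{equation}\label{inter}
W_\mu\Phi_T=\Psi_T\qquad\forall T>0 .
\end{equation}
\end{proposition}

\begin{proof}
First let $\mu\ge0$. The extension exists by Proposition \ref{Punif}(i) and Lemmas \ref{Lnorm}(i) and \ref{LT}(iii). If $f$ is entire and $\mu$-compatible, then $|\partial_\xi V_f|^2$ is subharmonic, so \eqref{energy} gives $\sup_{|x|\le1/4}|f(x)|\le C\|W_\mu f\|$. This inequality extends to $\cB_\mu$ by density. Hence $W_\mu$ is injective.

Now let $\mu$ be arbitrary, and let $f\in\cB_0$ be entire. With $z_t:=x+\frac12+i\frac{\sqrt3}2t$,
\[
(W_\mu\cT f-W_0f)(x)=\frac12\int_{-1}^1\Big[\Big(I_0\big(\sqrt{\mu(1-t^2)}\big)-1\Big)\cT f(z_t)+(\cT f-f)(z_t)\Big]dt .
\]
We have $d(z_t)\ge\frac{\sqrt3}4(1-|t|)$. By \eqref{point} and Lemma \ref{LT}(ii), the integrand is bounded by $C\|f\|_{\cB}(1-|t|)^{-1/2}$ for every $f\in\cB_0$. Weak convergence in $\cB$ implies pointwise convergence. By dominated convergence, the right-hand side therefore defines a compact operator $\cB_0\to L^2(-1,0)$. Thus $W_\mu$ extends boundedly to $\cB_\mu=\cT\cB_0$, and $W_\mu\cT-W_0$ is compact.

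If $h\in C_c^\infty(0,T)$, the integral \eqref{sol} converges in $\cB_\mu$. Hence
\[
v(\cdot,t):=W_\mu u(\cdot,t)=\frac1{2\pi}\int_\R e^{(\gamma+i\tau)t}\,W_\mu K(\cdot,\tau)\,\hat h(\tau)\,d\tau .
\]
Formula \eqref{W} commutes with differentiation. So $v$ is smooth by Lemma \ref{LK}(ii), and $v_t+P_\mu v=0$. By \eqref{BC} and $K(-1,\tau)=1$, $v$ satisfies the boundary conditions in \eqref{Neu}. Also $v(\cdot,0)=0$. This proves \eqref{inter} for smooth $h$, and the general case follows by density.

For $\mu=0$, $\Psi_1$ is onto by Lemma \ref{LN}. So $W_0$ is onto, and it is an isomorphism. Its compact perturbation $W_\mu\cT$ is then Fredholm of index $0$, and so is $W_\mu$.
\end{proof}

\section{Reachable states}\label{S4}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{LN}, the range of $\Psi_T=W_\mu\Phi_T$ contains that of $I-S(T)S(T)^*$, so it has finite codimension. Since $\ker W_\mu$ is finite dimensional, the range of $\Phi_T$ has finite codimension in $\cB_\mu$. The range of a bounded operator between Banach spaces is closed if it has finite codimension. By Proposition \ref{PPhi}, the range of $\Phi_T$ is also dense. So it equals $\cB_\mu$.
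\end{proof}

For $f\in\cB_\mu$, let $c_{\mu,T}(f):=\min\{\|h\|;\ \Phi_Th=f\}$. By the open mapping theorem, this is an equivalent norm on $\cB_\mu$. It is nonincreasing in $T$, since a control can be delayed. By \eqref{inter} and $\|\Psi_T\|\le1$,
\begin{equation}\label{lower}
\|W_\mu f\|\le c_{\mu,T}(f).
\end{equation}

\begin{proposition}\label{Pcost}
(i) If $\mu\ge\max(9,2/T)$, then $c_{\mu,T}(f)\asymp\|W_\mu f\|\asymp\|f\|_{\sqrt\mu}$ on $\cB_\mu$, with absolute constants.

(ii) For all $\mu\in\R$ and $f\in\cB_\mu$, we have $\lim_{T\to\infty}c_{\mu,T}(f)=\|W_\mu f\|$.
\end{proposition}

\begin{proof}
(i) By Lemma \ref{LN}, the control
\begin{equation}\label{hT}
h_T:=\Psi_T^*\big(I-S(T)S(T)^*\big)^{-1}W_\mu f
\end{equation}
satisfies $\Psi_Th_T=W_\mu f$ and $\|h_T\|^2\le2\|W_\mu f\|^2$. Since $W_\mu$ is injective, \eqref{inter} gives $\Phi_Th_T=f$. With Proposition \ref{Punif}, we obtain
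\[
C^{-1}\|f\|_{\sqrt\mu}\le c_{\mu,T}(f)\le\sqrt2\,\|W_\mu f\|\le C\|f\|_{\sqrt\mu}.
\]

(ii) The limit $c_\infty$ is a seminorm, and $c_\infty(f)\ge\|W_\mu f\|$ by \eqref{lower}. Let $M:=(W_\mu\cB_\mu)^\perp$, a finite-dimensional space. By Theorem \ref{T2} and \eqref{inter}, $M=\ker\Psi_T^*$ for every $T$. By Lemma \ref{LN}, $\varphi\in M$ if and only if $\|S(t)^*\varphi\|=\|\varphi\|$ for one, or equivalently all, $t>0$. Hence $S(t)^*$ maps $M$ unitarily onto itself, with inverse $S(t)$, and both operators leave $M^\perp$ invariant.

A compact operator attains its norm, so $S(1)^*$ has norm less than $1$ on $M^\perp$. It follows that $S(T)S(T)^*\to0$ in norm on $M^\perp$. Define $h_T$ by \eqref{hT}, with the inverse taken on $M^\perp$. Then
\[
f-\Phi_Th_T\in\ker W_\mu,\qquad\|h_T\|\to\|W_\mu f\|\quad\text{as }T\to\infty .
\]
Since $c_\infty(f)\le\|h_T\|+c_\infty(f-\Phi_Th_T)$, it remains to show that $c_\infty$ vanishes on $\ker W_\mu$.

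The space $M$ has a basis of eigenfunctions of $A$ with imaginary eigenvalues. These may be taken of the form $G(\cdot,s)$, with $s\in i\R$ and $E(s)=0$. For such an $s$, choose $\theta$ in \eqref{flat} with $\theta(t)=e^{st}$ for $t\ge1$. Then $u(\cdot,t)=e^{st}G(\cdot,s)$ for $t\ge1$, and $h=u(-1,\cdot)$ is supported in $[0,1]$. The solution $\frac1n\sum_{m=0}^{n-1}e^{sm}u(\cdot,t-m)$ equals $e^{sn}G(\cdot,s)$ at time $n$, and its control has norm $\|h\|/\sqrt n$. Thus $c_\infty(G(\cdot,s))=0$, and in particular $G(\cdot,s)\in\ker W_\mu$. Since $W_\mu$ has index $0$, $\dim\ker W_\mu=\dim M$. So these functions span $\ker W_\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We have
\begin{equation}\label{equiv}
c_{\mu_j,T}(f)\asymp\|f\|_{k_j}\qquad\forall j\ge1,\ \forall f\in\cB_{\mu_j},
\end{equation}
with constants depending only on $a$, $L$ and $T$. For large $j$, this follows from Proposition \ref{Pcost}(i), Lemma \ref{Lnorm}(i) and $|k_j-\sqrt{\mu_j}|\le\sqrt{|a|}$. For the finitely many other $j$, both sides are equivalent to $\|f\|_{\cB}$.

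A control $h=\sum_jh_je_j$ has $\|h\|_{L^2}^2=\sum_j\|h_j\|^2$, and $h_j$ acts only on the $j$-th coefficient of the state. Therefore $u_1=\sum_jf_je_j$ is reachable if and only if $f_j\in\cB_{\mu_j}$ for all $j$ and $\sum_jc_{\mu_j,T}(f_j)^2<\infty$. In that case
\begin{equation}\label{sum}
\mathcal C_T(u_1)^2=\sum_{j\ge1}c_{\mu_j,T}(f_j)^2 .
\end{equation}
By \eqref{equiv} and Lemma \ref{Lnorm}(ii), the reachable space is $\cA$, with equivalent norms.

For the last assertion, let $B\subset\C^2$ be an open ball that meets $\partial\cO$. For $n\ge1$, let $\mathcal F_{B,n}$ be the set of $u\in\cA$ whose restriction to $B\cap\cO$ has a holomorphic extension to $B$ bounded by $n$. This set is convex and symmetric, and it is closed by Montel's theorem.

Since $\cO$ is convex, $B$ is not contained in $\overline\cO$. By \eqref{supphi}, we can choose $\vartheta$ and a point of $B$ with $\eta\ne0$ at which the three numbers \eqref{phases} are distinct and the largest is positive. For large $j$, let $\tau_j$ correspond to this $\vartheta$. The entire functions $K_j(z,\tau_j)e_j(w)$ are uniformly bounded on $\cO$, hence bounded in $\cA$, but they are unbounded at the chosen point. So $\mathcal F_{B,n}$ is not a neighborhood of $0$, and it has empty interior. By Baire's theorem, some $u\in\cA$ lies outside all the $\mathcal F_{B,n}$ for which $B$ has rational center and radius. This $u$ extends across no point of $\partial\cO$.
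\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Proposition \ref{Pcost}(i), the series in \eqref{sum} converges if and only if $\sum_j\|W_{\mu_j}f_j\|^2$ does. Its terms are nonincreasing in $T$. We conclude by Proposition \ref{Pcost}(ii) and dominated convergence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
By \cite[Theorem 1.1]{CR}, every $u_0\in L^2(\Omega)$ can be steered to $0$ in time $T$ by a control in $G^{3/4,3/2}([0,1]\times[0,T])$. By linearity, (i) follows from Theorem \ref{T1}, and we may assume $u_0=0$ in (ii). Set $O_R:=\{z\in\C;\ \operatorname{dist}(z,[-1,0])<R\}$.

(ii) Condition \eqref{compCR} implies that $\partial_y^{2n}u_1=0$ for $y\in\{0,1\}$ and all $n$ \cite[Lemma 4.1]{CR}. So $u_1$ extends holomorphically to $O_{R_1}\times\{|\eta|<R_2\}$, as an odd and $2$-periodic function of $w$. Choose $\lambda>1$ so close to $1$ that $\tilde u_1(z,w):=u_1(\lambda z,\lambda w)$ is holomorphic and bounded on $O_R\times\{|\eta|<R'\}$ for some $R>\sqrt3/2$ and $R'>1$. We show that $\tilde u_1$ is reachable for the system with parameters $\tilde L=1/\lambda$, $\tilde a=\lambda^2a$ and $\tilde T=T/\lambda^3$. The notation $k_j,\mu_j$ now refers to this system.

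The coefficients $f_j$ of $\tilde u_1$ are $\mu_j$-compatible, and $|f_j|\le Ce^{-R'k_j}$ on $O_R$. The convex set $O_R$ contains the closed rhombus with vertices $0,\omega,-1,\omega^2$. By Lemma \ref{LT}(i), $\cT^{-1}f_j$ extends by rotation to $O_R\cup\omega O_R\cup\omega^2O_R$, which is a star-shaped neighborhood of $\overline H$. Hence $f_j$ extends to that set too. By Lemma \ref{LT}(iii), formula \eqref{WV} and the symmetries of $V_{f_j}$ remain valid on $\overline H$. The upper side of $H$ is a mirror image of the side $[-1,\omega]$, on which \eqref{V} involves only values of $f_j$ in the rhombus. Therefore
\[
\|W_{\mu_j}f_j\|\le e^{\sqrt{|\mu_j|}}\sup_{O_R}|f_j|\le Ce^{-(R'-1)k_j}.
\]
By Theorem \ref{T3}, some solution $\tilde u$ reaches $\tilde u_1$ at time $\tilde T$. By Proposition \ref{Pwp}, the function $u(x,y,t):=\tilde u(x/\lambda,y/\lambda,t/\lambda^3)$ belongs to $G^{1,1,3}(\overline\Omega\times[0,T])$. It solves \eqref{A1}--\eqref{A4} with $h:=u(-1,\cdot,\cdot)\in G^{1,3}$, and $u(\cdot,\cdot,T)=u_1$.

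(iii) Pick $c\in(2R_1/\sqrt3,1)$ and let $f:=\cT\big(z^2/(z^3-c^3)\big)$, with $\mu=\mu_1$. This function is $\mu_1$-compatible and holomorphic on $O_{c\sqrt3/2}$. So $u_1:=f(x)e_1(y)$ satisfies \eqref{compCR}, and \eqref{gev} with $s=1$ and any $R_2$. If $u_1$ belonged to $\cA$, then $f$ and $\cT^{-1}f$ would extend holomorphically to $H$. This is impossible, because $\cT^{-1}f$ has a pole at $c\in H$.
\end{proof}

\begin{remark}
By Theorem \ref{T2} and Proposition \ref{PW}, $W_\mu$ fails to be an isomorphism exactly when \eqref{Neu} is not exactly controllable. By \cite{R1997}, this means that $-\mu=\frac{4\pi^2}3(m^2+mn+n^2)$ for some integers $m,n\ge1$. In agreement with \eqref{Helm} and Lemma \ref{Lsym}, these are the values for which $-\frac43\mu$ is one of Lam\'e's Dirichlet eigenvalues of the equilateral triangle of side $1$. Our theorems include these critical values.
\end{remark}

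\begin{remark}
The same one-dimensional estimates give the reachable space of the three-dimensional equation on $(-1,0)\times(0,L_1)\times(0,L_2)$. One takes $w\in\C^2$, replaces $\eta^2$ by $|\eta|^2$ in the definition of $D$, requires oddness and periodicity in each $w_l$, and uses the weight $(1-|x|)^{-1}$ in place of $\rho$. Indeed, the mode with wave vector $\mathbf k$ solves \eqref{K} with $\mu=|\mathbf k|^2-a$. Integrating the new weight over the component of $\eta$ orthogonal to $\mathbf k$ gives $2\rho$, which leads back to the norm $\|\cdot\|_{|\mathbf k|}$.
\end{remark}

\end{document}
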